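\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}

\swapnumbers \theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\numberwithin{equation}{section}

\title[The Mattila--Verdera convergence theorems]{Short proofs of the Mattila--Verdera convergence theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mattila and Verdera proved that $L^2$-bounded antisymmetric singular
integrals with general measures converge weakly and in an average
sense, and that they have principal values when the density is zero.
We give short proofs. Weak convergence is reduced to the inner
regularity of the measure, and the principal values are found by
testing the weak limit against a Lipschitz function.
\end{abstract}

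\maketitle

\section{Introduction}

The truncations of the classical singular integrals converge almost
everywhere. Mattila and Verdera studied in \cite{MV} how much of this
survives when Lebesgue measure is replaced by a general measure. The
purpose of this note is to simplify their proofs, and we keep their
framework. Thus $\mu$ is a finite Borel measure on a separable metric
space $(X,d)$, and the closed balls have the Vitali covering property
with respect to $\mu$. This covers all finite Borel measures on $\R^n$
and all finite doubling measures, see \cite[Section 2.8]{F}. The kernel
$K$ is a real Borel function, defined off the diagonal of $X\times X$,
which is bounded on each set $\{d(x,y)>\delta\}$, $\delta>0$, and
satisfies
$$
K(x,y)=-K(y,x).
$$
We write $B(x,r)$ for open balls, $E^c=X\setminus E$ and
$\langle f,g\rangle=\int fg\,d\mu$. For $f\in L^1(\mu)$ put
$$
T_\epsilon f(x)=\int_{B(x,\epsilon)^c}K(x,y)f(y)\,d\mu y,\qquad
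T^*f(x)=\sup_{\epsilon>0}|T_\epsilon f(x)|.
$$

The hypothesis in \cite{MV} is that $T^*$ is bounded in $L^2(\mu)$. We
only use the following consequence of it: for some $M<\infty$,
\begin{equation}\label{eq:bound}
\|T_\epsilon f\|_2\le M\|f\|_2\quad\text{for all }\epsilon>0
\text{ and }f\in L^2(\mu).
\end{equation}
Neither condition guarantees that $T_\epsilon f$ converges almost
everywhere. The main result of \cite{MV}, Theorem~1.4 there, provides
two other kinds of convergence.

\begin{thm}\label{thm:weak}
If \eqref{eq:bound} holds, there is a linear operator $T$ on $L^2(\mu)$,
of norm at most $M$, such that
\begin{equation}\label{eq:weak}
\lim_{\epsilon\to0}\langle T_\epsilon f,g\rangle=\langle Tf,g\rangle
\quad\text{for all }f,g\in L^2(\mu).
\end{equation}
For each $f\in L^2(\mu)$ and $\mu$ almost every $z\in X$,
\begin{equation}\label{eq:average}
Tf(z)=\lim_{r\to0}\frac1{\mu(B(z,r))}\int_{B(z,r)}\int_{B(z,r)^c}
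K(x,y)f(y)\,d\mu y\,d\mu x.
\end{equation}
\end{thm}

The original proof of \eqref{eq:weak} first treats $T_\epsilon1$. It
tests against characteristic functions of balls, which span a dense
subspace by Vitali's theorem, and uses $T^*$ for dominated convergence.
It then repeats this for restrictions of $\mu$. Jaye and Merch\'an
follow the same route in \cite[Appendix~A]{JM}. Chousionis and
Urba\'nski \cite{CU} obtain convergence on a dense subspace without
assuming \eqref{eq:bound}, by selecting balls with thin boundaries, but
they need size conditions on $K$ and $\mu$.

In Section~\ref{sec:weak} we test instead against two sets which either
coincide or lie at a positive distance. In both cases the pairing is
independent of $\epsilon$ for small $\epsilon$, so there is nothing to
estimate. Neither $T^*$ nor the Vitali property enters the proof of
\eqref{eq:weak}. Discarding the common part of two sets by antisymmetry
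is familiar from \cite{MV} and \cite{CU}. The closest use of separated
supports that we know is by Liaw and Treil \cite{LT}, who note that in
$\R^n$ two bounded operators with the same kernel differ by a
multiplication operator. With antisymmetry and weak compactness, that
fact would also lead to \eqref{eq:weak}; our argument bypasses both it
and the compactness. The step from \eqref{eq:weak} to \eqref{eq:average}
is a shortened form of the one in \cite{MV}.

In Section~\ref{sec:pv} we prove the second result of Mattila and
Verdera, \cite[Theorem~1.6]{MV}. Its $L^2$ part holds here with no
further assumption on the space.

\begin{thm}\label{thm:pv}
Let $h\colon(0,\infty)\to(0,\infty)$ be non-decreasing, with
$h(2r)\le Ch(r)$ for $r>0$ and $h(r)\to0$ as $r\to0$. Assume
\eqref{eq:bound} and
\begin{align}
|K(x,y)|&\le\frac1{h(d(x,y))}&&\text{for }x\ne y,\label{eq:size}\\
|K(x,y)-K(x,z)|&\le\frac{d(y,z)}{d(x,y)h(d(x,y))}
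&&\text{for }d(x,y)>2d(y,z),\label{eq:smooth}\\
\mu(B(x,r))&\le h(r)&&\text{for }x\in X,\ r>0,\label{eq:growth}\\
\lim_{r\to0}\mu(B(x,r))/h(r)&=0&&\text{for $\mu$ almost all }x.
\label{eq:zero}
\end{align}
Then $T_\epsilon f\to Tf$ $\mu$ almost everywhere as $\epsilon\to0$, for
every $f\in L^2(\mu)$. If $X=\R^n$ or $\mu$ is doubling, then $T$ has a
unique extension to $L^1(\mu)$ which is continuous into the space of
measurable functions with convergence in measure, and the conclusion
holds for every $f\in L^1(\mu)$.
\end{thm}

As in \cite{MV}, \cite{JM} and the proof of Cotlar's inequality in
\cite{NTV}, we compare a truncation with an average of $Tf$ at a
doubling scale. The passage to such a scale is standard; \cite{JM}
attributes it to David and Mattila \cite{DM}. We take the average with a
Lipschitz weight, so that the usual symmetrization of an antisymmetric
kernel applies (see \cite{C}, \cite{JN}). This replaces the search for a
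suitable radius in \cite{MV}. Three other steps of that proof disappear:
the reduction to $f=1$, the reduction to uniformly vanishing density,
and the covering argument showing that doubling scales exist. As in
\cite{MV}, the case $f\in L^1(\mu)$ relies on the known weak type
inequality for $T^*$. We use that inequality for nothing else.

\section{Proof of Theorem \ref{thm:weak}}\label{sec:weak}

The kernel of $T_\epsilon$ is bounded and antisymmetric, so Fubini's
theorem gives
\begin{equation}\label{eq:anti}
\langle T_\epsilon\chi_E,\chi_E\rangle=0\quad\text{for all Borel sets }E.
\end{equation}

By \eqref{eq:bound}, the pairs $(f,g)$ for which
$\langle T_\epsilon f,g\rangle$ converges form a closed subset of
$L^2(\mu)\times L^2(\mu)$. Hence it suffices to consider simple $f$ and
$g$. Writing both over a common partition, we are reduced to $f=\chi_E$
and $g=\chi_F$, where the Borel sets $E$ and $F$ are equal or disjoint.
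If they are equal, \eqref{eq:anti} applies. If they are disjoint, we may
take $E$ closed, because every Borel set is approximated in measure by
its closed subsets \cite[2.2.2]{F}. Then the sets
$$
F_\delta=\{x\in F:\dist(x,E)>\delta\}
$$
increase to $F$ as $\delta\downarrow0$, so we may replace $F$ by
$F_\delta$. But $\langle T_\epsilon\chi_E,\chi_{F_\delta}\rangle$ has the
same value for all $\epsilon<\delta$. Thus the limit exists for all $f$
and $g$. It is a bilinear form of norm at most $M$, and this defines $T$
and proves \eqref{eq:weak}.

A weak limit agrees with a pointwise limit wherever the latter exists:
\begin{equation}\label{eq:identify}
\text{if $T_\epsilon f\to u$ on a Borel set $G$, then $u=Tf$ almost
everywhere on $G$.}
\end{equation}
Indeed, by Egorov's theorem $T_{1/j}f\to u$ uniformly, hence weakly in
$L^2$, on subsets of $G$ of nearly full measure. In particular, if
$U\subset X$ is open, then
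\begin{equation}\label{eq:off}
T(f\chi_{U^c})(x)=\int_{U^c}K(x,y)f(y)\,d\mu y
\quad\text{for almost all }x\in U,
\end{equation}
since the truncations are eventually constant at each $x\in U$.

The Vitali property yields Lebesgue's differentiation theorem
\cite[2.9.8]{F} for closed balls. It holds for open balls too, as these
are increasing unions of concentric closed ones. Applying it to $g$ and
$g^2$, where $g\in L^2(\mu)$, we see that almost every $z$ lies in
$\spt\mu$ and satisfies
\begin{equation}\label{eq:lebesgue}
\lim_{r\to0}\frac1{\mu(B(z,r))}\int_{B(z,r)}|g-g(z)|^2\,d\mu=0.
\end{equation}
Take a point $z$ where this holds for $g=f$ and for $g=Tf$, and let
$B=B(z,r)$. By \eqref{eq:off}, the double integral in \eqref{eq:average}
equals $\int_BT(f\chi_{B^c})\,d\mu$. By \eqref{eq:anti},
$\int_BT\chi_B\,d\mu=0$. Therefore
\begin{equation}\label{eq:compare}
\begin{split}
\left|\int_BTf\,d\mu-\int_BT(f\chi_{B^c})\,d\mu\right|
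&=\left|\int_BT\big((f-f(z))\chi_B\big)\,d\mu\right|\\
&\le M\mu(B)^{1/2}\left(\int_B|f-f(z)|^2\,d\mu\right)^{1/2}.
\end{split}
\end{equation}
The last expression is $o(\mu(B))$ as $r\to0$, and the mean of $Tf$ over
$B$ tends to $Tf(z)$. This gives \eqref{eq:average}.\qed

\section{Proof of Theorem \ref{thm:pv}}\label{sec:pv}

Let first $f\in L^2(\mu)$. Fix a point $a\in\spt\mu$ at which
\eqref{eq:zero} holds and \eqref{eq:lebesgue} holds for $f$ and $Tf$.
Almost every point is of this kind, so by \eqref{eq:identify} it is
enough to show that $T_\epsilon f(a)$ has a finite limit. Set
$$
B_r=B(a,r),\qquad\theta(r)=\frac{\mu(B_r)}{h(r)},\qquad
L=\sup_{r>0}\frac1{\mu(B_r)}\int_{B_r}|f|\,d\mu.
$$
Then $\theta\le1$, $\theta(r)\to0$ as $r\to0$, and $L<\infty$. With
$A=C^2$ we have $h(4r)\le Ah(r)$, and hence
\begin{equation}\label{eq:annulus}
\int_{B_s\setminus B_{s/4}}\frac{|f(y)|}{h(d(a,y))}\,d\mu y
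\le AL\,\theta(s)\quad\text{for all }s>0.
\end{equation}

Consider the function $\varphi_r(x)=\max\{0,1-2d(a,x)/r\}$. It is
$2/r$-Lipschitz, vanishes outside $B_{r/2}$, and is at least $1/2$ on
$B_{r/4}$. We claim that
\begin{equation}\label{eq:claim}
\big(Tf(a)-T_rf(a)\big)\int\varphi_r\,d\mu=o(\mu(B_r))
\quad\text{as }r\to0.
\end{equation}
To see this, write $B=B_r$ and
\begin{multline*}
Tf(a)-T_rf(a)=\big[Tf(a)-Tf\big]+T\big((f-f(a))\chi_B\big)\\
+\big[T(f\chi_{B^c})-T_rf(a)\big]+f(a)T\chi_B,
\end{multline*}
and pair the four terms with $\varphi_r$. Since
$0\le\varphi_r\le\chi_B$, the first two contribute $o(\mu(B))$ by the
Cauchy--Schwarz inequality, the boundedness of $T$ and
\eqref{eq:lebesgue}.

For the third term we use \eqref{eq:off}, then \eqref{eq:smooth} with
antisymmetry, and then \eqref{eq:annulus}. At almost every
$x\in B_{r/2}$ its absolute value is at most
$$
\int_{B^c}\frac{d(a,x)\,|f(y)|}{d(a,y)h(d(a,y))}\,d\mu y
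\le2AL\sum_{j=1}^\infty4^{-j}\theta(4^jr).
$$
The series tends to $0$ with $r$ by dominated convergence, so this term
also contributes $o(\mu(B))$.

For the fourth term, antisymmetry gives
$$
\langle T_\epsilon\chi_B,\varphi_r\rangle
=\frac12\iint_{\{x,y\in B:\ d(x,y)\ge\epsilon\}}
K(x,y)\big(\varphi_r(x)-\varphi_r(y)\big)\,d\mu y\,d\mu x.
$$
Using \eqref{eq:size} and letting $\epsilon\to0$, we get
$$
|\langle T\chi_B,\varphi_r\rangle|
\le\int_B\int_{B\setminus\{x\}}\frac{d(x,y)}{r\,h(d(x,y))}\,d\mu y\,d\mu x.
$$
Split the inner integral over the sets
$\{y\in B:4^{-j}r\le d(x,y)<4^{1-j}r\}$, $j\ge0$. The measure of such a
set is at most $Ah(4^{-j}r)$ by \eqref{eq:growth}. It is also at most
$\mu(B)\le A^j\theta(r)h(4^{-j}r)$. Thus
$$
|\langle T\chi_B,\varphi_r\rangle|
\le\mu(B)\sum_{j=0}^\infty4^{1-j}\min\{A,A^j\theta(r)\}=o(\mu(B)),
$$
again by dominated convergence. This proves \eqref{eq:claim}.

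Call a radius $r$ \emph{good} if $\theta(r/4)\ge\theta(r)/2$. For such
$r$,
$$
\int\varphi_r\,d\mu\ge\frac{\mu(B_{r/4})}2\ge\frac{\mu(B_r)}{4A},
$$
so \eqref{eq:claim} shows that $T_rf(a)\to Tf(a)$ as $r\to0$ through good
radii. Given any $\epsilon>0$, let $k\ge0$ be the first integer for which
$4^{-k}\epsilon$ is good, with $k=\infty$ if there is none. Then
$\theta(4^{-j}\epsilon)\le2^{-j}\theta(\epsilon)$ for $0\le j<k$, and
\eqref{eq:size} and \eqref{eq:annulus} give
\begin{equation}\label{eq:chain}
\sum_{0\le j<k}\ \int_{B_{4^{-j}\epsilon}\setminus B_{4^{-j-1}\epsilon}}
|K(a,y)f(y)|\,d\mu y\le2AL\,\theta(\epsilon).
\end{equation}
If $k=\infty$ for some $\epsilon$, then $K(a,\cdot)f$ is integrable over
$X\setminus\{a\}$, and the truncations converge at $a$. Otherwise
\eqref{eq:chain} provides, for every $\epsilon$, a good radius
$r\le\epsilon$ with
$|T_\epsilon f(a)-T_rf(a)|\le2AL\,\theta(\epsilon)$, and therefore
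$T_\epsilon f(a)\to Tf(a)$. The theorem is now proved for
$f\in L^2(\mu)$.

To pass to $L^1(\mu)$ we quote the weak type inequality of Nazarov, Treil
and Volberg \cite{NTV}, in the form given by Hyt\"onen, Liu, Yang and
Yang \cite[Corollary~1.1(ii)]{HLYY}. Suppose that $X$ is geometrically
doubling, that is, every ball is covered by a bounded number of balls of
half the radius. Suppose also that \eqref{eq:size}--\eqref{eq:growth}
hold, with $h$ as in the theorem, and that some bounded operator on
$L^2(\mu)$ is given by the kernel $K$ off the support of the function.
Then
\begin{equation}\label{eq:weaktype}
\mu(\{T^*f>t\})\le C'\|f\|_1/t\quad\text{for }f\in L^1(\mu),\ t>0.
\end{equation}
(In \cite{HLYY} take the dominating function $\lambda(x,r)=h(r)$. The
measure has no atoms since $h(r)\to0$. The smoothness required there, in
both variables and including the case $d(x,y)=2d(y,z)$, follows from
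\eqref{eq:size}, \eqref{eq:smooth} and antisymmetry.)

By \eqref{eq:off}, $T$ is such an operator. The space $\R^n$ is
geometrically doubling, and so is the support of a doubling measure,
which we may take as $X$. Thus \eqref{eq:weaktype} is available. Since
$|Tg|\le T^*g$ almost everywhere for $g\in L^2(\mu)$, the operator $T$
extends to $L^1(\mu)$ as stated. For $f\in L^1(\mu)$ and $g\in L^2(\mu)$
we have, almost everywhere,
$$
\limsup_{\epsilon\to0}|T_\epsilon f-Tf|\le T^*(f-g)+|T(f-g)|.
$$
The right hand side tends to $0$ in measure as $g\to f$ in $L^1(\mu)$, so
the left hand side vanishes almost everywhere.\qed

\section{Remarks on martingales and density}

Section~3 of \cite{MV} obtains an analogue of \eqref{eq:average} by
constructing a martingale from the kernel. There the balls are replaced
by the members of nested countable Borel partitions whose mesh tends to
zero and whose members have boundaries of measure zero. This version
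also follows from Section~\ref{sec:weak}, and the limit is again $Tf$.
Indeed, \eqref{eq:compare} holds for every Borel set $B$, and
\eqref{eq:off} remains true for every Borel set $U$ with
$\mu(\partial U)=0$. The partitions generate the Borel sets, so the
martingale convergence theorem for conditional expectations supplies the
analogue of \eqref{eq:lebesgue}.

The hypothesis \eqref{eq:zero} cannot be omitted from
Theorem~\ref{thm:pv}. David \cite{D} constructed an odd kernel giving a
bounded operator on the four-corner Cantor set, and it is observed in
\cite{MV} that its principal values fail to exist. However, we used
\eqref{eq:zero} only at the point $a$. Without this hypothesis the same
proof gives $T_\epsilon f\to Tf$ almost everywhere on the set where the
density vanishes. For geometric conditions which ensure convergence also
at points of positive upper density, see \cite{JM}.

\end{document}
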